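\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Shat}{\widehat{\mathcal{S}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Analysis of Fast Splitting for\\ Sparsity-Constrained and Noisy Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks to locate a few defective items in a large population, using pooled tests that only report whether a pool contains a defective. Price, Scarlett, and Tan gave non-adaptive splitting algorithms with fast decoding for three versions of this problem: (i) each item enters at most $\gamma$ tests; (ii) each test holds at most $\rho$ items; and (iii) the outcomes are noisy. In this paper, we give short and elementary proofs of all three guarantees at full strength. The main simplification concerns (i), where an argument based on counting trees and sub-exponential concentration is replaced by a single invariant: the number $Z$ of groups surviving any level before the last satisfies $\E[2^Z]\le 4^k$, where $k$ is the number of defectives. This controls both the error probability and the decoding time, and also shows that splitting matches the test scaling of the COMP algorithm for constant $\gamma$. The guarantees for (ii) and (iii) follow from one union bound.
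\end{abstract}

\section{Introduction}

Group testing asks for the recovery of an unknown set of $k$ defectives among $n$ items from as few pooled tests as possible; see \cite{Ald19} for a survey. The splitting method of Cheraghchi and Nakos \cite{CN20} and Price and Scarlett \cite{PS20} does this without inspecting every item. It tests nested groups of items, and the decoder only looks inside groups that appear to be defective.

Price, Scarlett, and Tan \cite{PST} extended the method to sparsity-constrained and noisy tests. In this paper, we reprove their three main theorems. The only outside tools that we use are the inequalities of Markov and Jensen, and, in the noisy setting, that of Hoeffding.

\subsection{Problem Setup}

The items are $1,\dots,n$, and the defective set $\Sc$ is fixed and arbitrary, with $|\Sc|\le k$ and $k=o(n)$. A test is a set of items, and its noiseless outcome is positive exactly when it meets $\Sc$. All $T$ tests are drawn before any outcome is seen, and a deterministic decoder then returns an estimate $\Shat$. Probabilities are over the test design and the noise, if any (the \emph{for-each} guarantee). Logarithms are natural unless a base is shown, and $\widetilde O(\cdot)$ hides factors polynomial in $\log n$.

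\subsubsection{Sparsity-Constrained Setting}

Here the outcomes are noiseless, and one of two restrictions from \cite{Gan19} applies. With \emph{finitely divisible items}, no item may be in more than $\gamma$ tests. With \emph{size-constrained tests}, no test may have more than $\rho$ items.

\subsubsection{Noisy Setting}

Here the design is unrestricted, but the outcomes are flipped independently with a constant probability $p\in(0,1/2)$.

\subsubsection{Mathematical and Computational Assumptions}

We keep the conventions of \cite{PST}. The numbers $n$, $k$, and $\rho$ are powers of two, with $k\le n/2$ and $\rho\le n$; rounding to powers of two only affects constant factors. The decoder runs on a word-RAM with the design stored in memory, so finding one of a group's tests and reading its outcome takes constant time. We call this operation a \emph{lookup}.

\subsection{Related Work}

The difficulty in analyzing noiseless splitting is that a non-defective group may land in a positive test, and so may its subgroups. Earlier proofs bound the decoding time by studying the trees of groups that arise in this way. Such trees are counted using Catalan numbers in \cite{CN20}, and are treated as branching processes in \cite{PS20}. For finitely divisible items, \cite{PST} first computes their mean size, then shows via Fuss--Catalan numbers that the sizes are sub-exponential, applies a concentration inequality to their sum, and uses a further Chernoff bound at an enlarged penultimate level. We know of no other proof of this result.

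The closest precedent for our argument is due to Wang, Gabrys, and Guruswami \cite{WGG}, in the unconstrained setting. They derive a recurrence for the generating function of the list size at each level, and bound its iterates using M\"obius transformations. For the decoding time, they return to the total progeny of a branching process. We share with them the idea of following a generating function from level to level. The difference is that we close the recurrence at a single point using Jensen's inequality, and deduce the decoding time from the same bound by convexity.

In the noisy setting, the algorithm of \cite{PST} uses a binary tree and looks several levels ahead before each decision. The simplest earlier argument that we know is an alternative sketched in \cite[App.~D]{PST} and credited there to an anonymous reviewer. It uses a tree of large degree, as in the heavy hitters algorithms of \cite{CH08,LNNT}. Later works reduce the decoding time in particular regimes, namely $\log k\le(\log n)^{1-\Omega(1)}$ via list-decodable codes \cite{GW}, and $k=\Theta(n^\alpha)$ via a modified look-ahead rule \cite{LM}.

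\subsection{Overview of the Splitting Approach} \label{sec:overview}

A \emph{tree} of depth $D$ is specified by integers $m_1\ge\dots\ge m_D=1$, each a multiple of the next. The \emph{nodes} at level $l$ are the consecutive blocks of $m_l$ items (the last may be shorter), and the children of a node are the blocks that it contains at the next level. The tree has \emph{branching factor at most $b$} if $m_l\le bm_{l+1}$ for all $l<D$. The \emph{$b$-ary tree} has $m_l=b^{D-l}$; if $kb^D\ge n$, then it has at most $kb$ nodes at level $1$. A node is \emph{defective} if it meets $\Sc$, so each level has at most $k$ defective nodes.

A \emph{sequence} of tests at a given level puts each node of that level, with all of its items, into exactly one test. The sequence is \emph{individual} if each node has its own test, and \emph{uniform} if the nodes choose their tests independently and uniformly. Its \emph{length} is its number of tests. Different sequences are always drawn independently.

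Each algorithm has a rule that assigns every node a positive or negative \emph{label} as a function of the outcomes. A label is \emph{correct} if it is positive for a defective node or negative for a non-defective one. Algorithm~\ref{alg:dec} computes only the labels that it needs.

\begin{algorithm}[ht]
\caption{Decoding procedure for all settings} \label{alg:dec}
\begin{algorithmic}[1]
\STATE \emph{Examine} (i.e., compute the label of) each node at level $1$. An examined node \emph{survives} if its label is positive.
\FOR{$l=2,\dots,D$}
\STATE Examine the children of the survivors at level $l-1$.
\ENDFOR
\STATE Return the set $\Shat$ of items that survive at level $D$.
\end{algorithmic}
\end{algorithm}

When labels are rarely wrong, the following standard observation (cf.~\cite{LNNT} and \cite[App.~C]{PST}) is all that is needed.

\begin{lemma} \label{lem:union} \textup{(Reliable Labels)}
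Suppose that the tree has $n_1$ nodes at level $1$ and branching factor at most $b$, and let $V=n_1+kb(D-1)$. If each label is wrong with probability at most $\delta$, then with probability at least $1-V\delta$, the decoder returns $\Sc$ and examines at most $kb$ nodes at each level $l\ge2$, hence at most $V$ in total.
\end{lemma}

\begin{proof}
The nodes at level $1$ and the children of defective nodes form a fixed set of size at most $V$. With probability at least $1-V\delta$, all of their labels are correct. In that case, by induction on the level, exactly these nodes are examined and exactly the defective nodes survive.
\end{proof}

\subsection{Summary of Results}

Theorems \ref{thm:gamma}, \ref{thm:rho}, and \ref{thm:noisy} below contain the theorems with the same numbers in \cite{PST}, and apply to the algorithms given there.
\begin{itemize}
\item \textbf{Finitely divisible items:} This is our main contribution. One short induction (Lemma~\ref{lem:moment}) replaces all of the steps listed above. It also removes an $e^{-\Omega(k)}$ term from the probability of a wrong answer, and gives fewer tests for constant $\gamma$ (Corollary~\ref{cor:comp}).
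\item \textbf{Size-constrained tests:} We show that Lemma~\ref{lem:union} applies directly. There is no need to count matrices, to track the list size by Markov's inequality, or to treat the final level separately.
\item \textbf{Noisy setting:} Here the gain over the simplest known argument is small, and we claim no new technique. We complete the sketch in \cite[App.~D]{PST}, and find that its separate final stage can be dropped. Appendix~\ref{app:binary} covers the original binary algorithm using the same lemma.
\end{itemize}

\section{Algorithm for Finitely Divisible Items}

With only $\gamma$ tests per item, wrong labels are too common for Lemma~\ref{lem:union} to be useful. Our analysis departs from that of \cite{PST} in two ways:
\begin{itemize}
\item We record only how many nodes survive each level, and ignore their positions in the tree.
\item We bound the average of these numbers over the levels by convexity. This needs no independence between them, and avoids the factor of $\gamma$ that a union bound would cost.
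\end{itemize}

\subsection{Description of the Algorithm}

Fix integers $3\le\gamma'\le\gamma$, an integer constant $C\ge3$, and $\beta\in(0,1)$. Set
\[
b=\big\lceil (n/k)^{1/\gamma'}\big\rceil,\qquad s=\gamma-\gamma'+1,\qquad T_{\rm fin}=\big\lceil k(kb/\beta)^{1/s}\big\rceil .
\]
On the $b$-ary tree of depth $D=\gamma'$, perform the following tests:
\begin{itemize}
\item at level $1$, one individual sequence;
\item at each level $2,\dots,\gamma'-2$, one uniform sequence of length $Ckb$;
\item at level $\gamma'-1$, one uniform sequence of length $\gamma'kb$;
\item at level $\gamma'$, a total of $s$ uniform sequences of length $T_{\rm fin}$.
\end{itemize}
Every item is then in $\gamma'-1+s=\gamma$ tests. A node is labeled positive if all of its tests at its own level are positive. This is the algorithm of \cite[Sec.~2]{PST} with the rounding made explicit. The enlargement of level $\gamma'-1$ turns out to be unnecessary, since the proof only uses that its length is at least $3kb$.

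\subsection{Algorithmic Guarantees}

\begin{theorem} \label{thm:gamma}
For any $3\le\gamma'\le\gamma$ and $\beta\in(0,1)$, all of which may depend on $n$, the above algorithm uses
\begin{equation}
T=O\bigg(\gamma k\max\bigg\{\Big(\frac nk\Big)^{\frac1{\gamma'}},\ \Big(\frac k\beta\Big)^{\frac1{\gamma-\gamma'+1}}\Big(\frac nk\Big)^{\frac1{\gamma'(\gamma-\gamma'+1)}}\bigg\}\bigg) \label{eq:T}
\end{equation}
tests and has the following properties:
\begin{itemize}
\item With probability at least $1-2\beta$, it returns $\Shat=\Sc$;
\item With probability at least $1-2^{-k}$, it decodes in time $O\big(\gamma k(n/k)^{1/\gamma'}\big)$.
\end{itemize}
\end{theorem}

Both properties therefore hold with probability $1-O(\beta)-e^{-\Omega(k)}$, as asserted in \cite{PST}. The proof is in Appendix~\ref{app:gamma}.

For constant $\gamma$, the requirement that $\gamma'$ be an integer generally keeps \eqref{eq:T} above the $\widetilde O(\gamma kn^{1/\gamma})$ tests of the COMP algorithm \cite{Gan19}, whose decoder inspects every item; see \cite[Sec.~2.2]{PST}. Since our proof allows the last split to be smaller than the others, it also closes this gap.

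\begin{corollary} \label{cor:comp}
For any $\gamma\ge1$ and $\beta\in(0,1)$, there is a design with at most $\gamma$ tests per item and $O\big(\gamma k(n/\beta)^{1/\gamma}\big)$ tests in total, for which the decoder returns $\Sc$ in time $O\big(\gamma k(n/\beta)^{1/\gamma}\big)$ with probability at least $1-2\beta-2^{-k}$.
\end{corollary}

\section{Algorithm for Size-Constrained Tests}

In this setting, a non-defective node lands in a positive test with probability $n^{-\Omega(1)}$. A constant number of repetitions therefore makes every examined label correct with high probability.

\subsection{Description of the Algorithm}

Let $C$ and $N$ be positive integer constants, and let $b$ be the least power of two with $b^C\ge\rho$, so that $b\le2\rho^{1/C}$. Use the tree of depth $D=C+1$ with $m_l=\max\{1,\rho/b^{l-1}\}$.

Level $1$ has one individual sequence. Every other level $l$ has $N$ sequences, each of which is a uniformly random partition of the nodes into $n/\rho$ tests of $\rho/m_l$ nodes. Thus, all tests have exactly $\rho$ items. A node is labeled positive if all of its tests at its own level are positive. This is the algorithm of \cite[Sec.~3]{PST}, with the number of repetitions at the final level also set to $N$.

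\subsection{Algorithmic Guarantees}

\begin{theorem} \label{thm:rho}
Suppose that $k=O(n^{1-\epsilon_1})$ and $\rho=O\big((n/k)^{1-\epsilon_2}\big)$ for constants $\epsilon_1,\epsilon_2\in(0,1]$, and fix $\zeta>0$. With $C=\lceil1/\epsilon_2\rceil$ and $N=\lceil(1+\zeta)/(\epsilon_1\epsilon_2)\rceil$, the above algorithm uses $O(n/\rho)$ tests, and with probability $1-O(n^{-\zeta})$:
\begin{itemize}
\item It returns $\Shat=\Sc$;
\item It decodes in time $O(n/\rho)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:rho}.

\section{Algorithm for the Noisy Setting}

Following \cite[App.~D]{PST}, we exchange depth for repetitions. Raising the branching factor to $b$ divides the depth by $\log_2 b$, which pays for $O(\log b)$ sequences per level. Unlike in that sketch, the final level is treated like all of the others.

\subsection{Description of the Algorithm}

Fix constants $\epsilon,t>0$, and write $K=k\log_2(n/k)$. We have $k\le K\le n$, and since $K\to\infty$, we may assume that $K\ge2$. Set
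\begin{equation}
b=\big\lceil K^{\epsilon/2}\big\rceil,\quad D=\Big\lceil\log_b\frac nk\Big\rceil,\quad C=\Big\lceil\frac4{1-2p}\Big\rceil,\quad N=\Big\lceil\frac{8\log(bK^{\epsilon t})}{(1-2p)^2}\Big\rceil. \label{eq:params}
\end{equation}
Each level of the $b$-ary tree of depth $D$ has $N$ uniform sequences of length $Ck$. A node is labeled positive if more than half of its $N$ tests are positive.

\subsection{Algorithmic Guarantees}

\begin{theorem} \label{thm:noisy}
For any constants $\epsilon,t>0$ with $\epsilon t>1$, the above algorithm uses $O(k\log n)$ tests, and with probability $1-O\big((k\log\frac nk)^{1-\epsilon t}\big)$:
\begin{itemize}
\item It returns $\Shat=\Sc$;
\item It decodes in time $O\big((k\log\frac nk)^{1+\epsilon}\big)$.
\end{itemize}
The same holds for the binary algorithm of \cite[Sec.~4]{PST}, with suitable constants $C,C',N$ and look-ahead depth $r=O(\log k+\log\log n)$.
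\end{theorem}

The first statement is proved in Appendix~\ref{app:noisy}. The binary algorithm is described and analyzed in Appendix~\ref{app:binary}.

\section{Conclusion}

We have derived the guarantees of \cite{PST} from an exponential moment bound on the number of survivors, for finitely divisible items, and from a union bound in the other two settings. We have not addressed the low-storage variants in that work, nor its two open questions: matching the number of tests of the Definite Defectives algorithm for finitely divisible items with fast decoding, and attaining $O(k\log n)$ decoding time under noise.

\appendix
\section*{\huge Appendix}

\section{Proof of Theorem \ref{thm:gamma} (Finitely Divisible Items)} \label{app:gamma}

The probabilistic analysis uses only the following features of the design:
\begin{itemize}
\item The tree has branching factor at most $b$, and at most $kb$ nodes at level $1$.
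\item Each level $l<D$ has one sequence, which is either individual or uniform of length at least $3kb$.
\item Level $D$ has $s=\gamma-D+1$ uniform sequences of length $T_{\rm fin}$.
\end{itemize}
Let $Z_l$ be the number of survivors at level $l$, and set $Z_0=k$. For every $l\ge1$, at most $bZ_{l-1}$ nodes are examined at level $l$.

\subsection{Bounding the Number of Survivors}

\begin{lemma} \label{lem:moment} \textup{(Exponential Moment)}
For $l=0,\dots,D-1$, we have $\E[2^{Z_l}]\le4^k$.
\end{lemma}

\begin{proof}
The case $l=0$ is immediate. For $l\ge1$, condition on the sequences at the earlier levels and on the tests chosen by the defective nodes at level $l$, and call this information $\mathcal F$. It determines $Z_{l-1}$, the nodes examined at level $l$, and the positive tests at level $l$, of which there are at most $k$. Given $\mathcal F$, the examined non-defective nodes therefore survive independently, each with probability at most $1/(3b)$. Since at most $k$ survivors are defective and $e^{1/3}<\sqrt2$,
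\[
\E\big[2^{Z_l}\,\big|\,\mathcal F\big]\le2^k\Big(1+\frac1{3b}\Big)^{bZ_{l-1}}\le2^ke^{Z_{l-1}/3}\le2^k\sqrt{2^{Z_{l-1}}}.
\]
Jensen's inequality and induction now give $\E[2^{Z_l}]\le2^k\sqrt{\E[2^{Z_{l-1}}]}\le4^k$.
\end{proof}

\subsection{Number of Tests, Error Probability, and Decoding Time}

\begin{itemize}
\item \textbf{Number of tests:} We have $T=O(\gamma'kb+sT_{\rm fin})$, which gives \eqref{eq:T} because $b\le2(n/k)^{1/\gamma'}$.

\item \textbf{Error probability:} Defective nodes always survive, so $\Sc\subseteq\Shat$. Given the earlier levels, each of the at most $bZ_{D-1}$ non-defective items examined at level $D$ survives with probability at most $(k/T_{\rm fin})^s$. Lemma~\ref{lem:moment} and Jensen's inequality give $\E[Z_{D-1}]\le2k$, and hence
\begin{equation}
\PP\big[\Shat\ne\Sc\big]\le 2kb\,(k/T_{\rm fin})^s. \label{eq:err}
\end{equation}
By the choice of $T_{\rm fin}$, this is at most $2\beta$.

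\item \textbf{Decoding time:} Examining a node takes one lookup before level $D$, and $s$ lookups at level $D$. The number of lookups is thus at most $\gamma b\overline Z$, where
\[
\overline Z=\frac{Z_0+\dots+Z_{D-2}+sZ_{D-1}}{\gamma}.
\]
Since $D-1+s=\gamma$, this is a convex combination of $Z_0,\dots,Z_{D-1}$. Lemma~\ref{lem:moment} and the convexity of $x\mapsto2^x$ give $\E[2^{\overline Z}]\le4^k$, so Markov's inequality gives
\[
\PP\big[\overline Z\ge3k\big]\le4^k/8^k=2^{-k}.
\]
Outside this event, the decoding time is $O(\gamma kb)$.
\end{itemize}
This proves Theorem~\ref{thm:gamma}. \qed

\subsection{Proof of Corollary \ref{cor:comp}}

Let $b=\lceil(n/\beta)^{1/\gamma}\rceil$. If $kb\ge n$, test each item on its own. Otherwise, let $D\ge2$ be the least integer with $kb^D\ge n$, and note that $D\le\gamma$. The integer $a=\lceil n/(kb^{D-1})\rceil$ satisfies $a\le b$ and $ka\le2n/b^{D-1}$.

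Use the tree with $m_l=ab^{D-1-l}$ for $l<D$, with one sequence at each of these levels and $s=\gamma-D+1$ sequences at level $D$, all uniform of length $3kb$. This design has $3\gamma kb$ tests and the three features listed above, so the bound on the decoding time applies unchanged. At most $aZ_{D-1}$ items are examined at level $D$, so $a$ replaces the factor $b$ in \eqref{eq:err}, and
\[
\PP\big[\Shat\ne\Sc\big]\le 2ka\,(3b)^{-s}\le\frac{4n}{3b^{\gamma}}\le2\beta.
\]
This proves the corollary. \qed

\section{Proof of Theorem \ref{thm:rho} (Size-Constrained Tests)} \label{app:rho}

\subsection{Analysis of a Single Label}

Labels at level $1$ and labels of defective nodes are always correct. Consider a non-defective node at a level $l\ge2$, and let $g=\rho/m_l$. In each sequence, the node shares its test with a uniformly random set of $g-1$ of the other $gn/\rho-1$ nodes. This set includes a given defective node with probability $\frac{g-1}{gn/\rho-1}\le\frac\rho n$, so the test is positive with probability at most $k\rho/n$. Hence, each label is wrong with probability at most $\delta=(k\rho/n)^N$. The assumptions give
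\begin{equation}
k\rho/n=O\big((n/k)^{-\epsilon_2}\big)=O(n^{-\epsilon_1\epsilon_2}), \label{eq:load}
\end{equation}
and so $\delta=O(n^{-1-\zeta})$.

\subsection{Number of Tests, Error Probability, and Decoding Time}

We apply Lemma~\ref{lem:union} with $V=n/\rho+Ckb$. Since $\rho=O(n/k)$ and $1/C\le\epsilon_2$, we have $b=O\big((n/k)^{\epsilon_2}\big)$, which is $O\big(n/(k\rho)\big)$ by \eqref{eq:load}. Thus, $V=O(n/\rho)$.
\begin{itemize}
\item \textbf{Number of tests:} We have $T=(1+CN)n/\rho=O(n/\rho)$.
\item \textbf{Error probability:} The conclusion of the lemma fails with probability at most $V\delta=O(n^{-\zeta})$.
\item \textbf{Decoding time:} When it holds, there are at most $NV=O(n/\rho)$ lookups. \qed
\end{itemize}

\section{Proof of Theorem \ref{thm:noisy} (Noisy Setting)} \label{app:noisy}

\subsection{Analysis of a Single Label}

The outcome of a node's test can disagree with the node's status only if it is flipped, or if the node is non-defective and shares the test with a defective node. This has probability at most $p+\frac1C\le\frac12-\frac{1-2p}4$, independently across the $N$ sequences. A wrong majority requires at least $N/2$ disagreements. Hoeffding's inequality states that a sum of $N$ independent $\{0,1\}$-valued variables exceeds its mean by at least $Nx$ with probability at most $e^{-2Nx^2}$, for any $x>0$. Hence, for any $N$,
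\begin{equation}
\PP[\text{the majority is wrong}]\le e^{-N(1-2p)^2/8}. \label{eq:vote}
\end{equation}
For $N$ as in \eqref{eq:params}, this is at most $\delta=K^{-\epsilon t}/b$.

\subsection{Number of Tests, Error Probability, and Decoding Time}

Since $b\ge2$, we have $D\le\log_2(n/k)$, so Lemma~\ref{lem:union} applies with $V\le kbD\le bK$. Since $K^{\epsilon t}\le b^{2t}$, we have $N=O(\log b)$.
\begin{itemize}
\item \textbf{Number of tests:} We have $T=CkND=O\big(k(\log b+\log\frac nk)\big)=O(k\log n)$.
\item \textbf{Error probability:} The conclusion of the lemma fails with probability at most $V\delta\le K^{1-\epsilon t}$.
\item \textbf{Decoding time:} When it holds, there are at most $NV=O(Kb\log b)=O(K^{1+\epsilon})$ lookups. \qed
\end{itemize}

\section{Binary Trees in the Noisy Setting} \label{app:binary}

This appendix is needed only for the last sentence of Theorem~\ref{thm:noisy}. The union bound over paths is that of \cite[App.~C]{PST}, arranged so that one estimate covers defective nodes, non-defective nodes, and the final level.

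\textbf{The algorithm.} Take the binary tree of depth $D=\log_2(n/k)+1$, which has $k$ nodes at level $1$. A \emph{batch} consists of $N$ uniform sequences of length $Ck$. Each level $l<D$ has one batch, and level $D$ has $L=C'\log_2n$ batches. Regard each leaf as a downward chain of $L$ copies of itself, one for each batch. The majority outcome within a batch gives each non-leaf node and each copy an \emph{intermediate label}.

The labels used by Algorithm~\ref{alg:dec} are defined through paths. The paths of a non-leaf node are the downward paths of $r$ nodes that start at one of its children, continuing along a chain if necessary. The only path of a leaf is its whole chain. A node is labeled positive if, on one of its paths, more than half of the intermediate labels are positive.

We take $C$ as in \eqref{eq:params}, $r=\lceil\frac\epsilon2\log_2K\rceil$, and $C'=\lceil\epsilon\rceil$, so that $r\le L$. By \eqref{eq:vote}, a constant $N$ makes each intermediate label wrong with probability at most $q=2^{-4t-4}$. The number of tests is $CkN(D-1+L)=O(k\log n)$.

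\textbf{Error probability.} If a node's label is wrong, then at least half of the intermediate labels on one of its paths are wrong. Indeed, for a non-defective node we take the path that made the label positive, and for a defective node we take a path leading toward a defective item. The intermediate labels on a path come from different batches, so they are independent. For a fixed path of length $r'\ge r$, this event thus has probability at most $2^{r'}q^{r'/2}\le(2\sqrt q)^r$. Since a node has at most $2^r$ paths, its label is wrong with probability at most
\[
\delta=(4\sqrt q)^r=2^{-2tr}\le K^{-\epsilon t}.
\]
Lemma~\ref{lem:union} applies with $V=k+2K\le3K$, and its conclusion fails with probability at most $3K^{1-\epsilon t}$.

\textbf{Decoding time.} When the conclusion holds, at most $2k$ nodes are examined per level. Each takes $O(2^r)$ time by depth-first search, and each in the last $r+1$ levels takes $O(2^rL)$ further time to read the chains below it. Since $\log_2n\le(1+\log_2K)\log_2(n/k)$, we have $kL=O(Kr)$. The total time is therefore
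\[
O\big(2^r(K+rkL)\big)=O(2^rr^2K)=O(4^rK)=O(K^{1+\epsilon}).
\]
This completes the proof of Theorem~\ref{thm:noisy}. \qed

\end{document}
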